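\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\OPTA}{\mathrm{OPTA}}
\newcommand{\Ltwo}{\mathrm L_2}

\title{A Short Derivation of the Distortion-Rate Function\\ of Sampled Wiener Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kipnis, Goldsmith and Eldar determined the least mean squared error with which a Wiener path can be reconstructed from a bitrate-limited description of its uniform samples. We give a short and self-contained proof of their reverse waterfilling formula, including the coding theorem behind it. The entire time horizon is encoded as one block. A symmetry argument shows that, outside an event of exponentially small probability, a random codebook contains a word at least as good as the output of the Gaussian test channel. The energy of the path grows only polynomially with the horizon, so this event can be neglected and the nonstationarity of the source needs no special treatment. The spectrum in the formula comes from the error term of the trapezoidal rule and one summation by parts.
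\end{abstract}

\section{Introduction}

The Wiener process is the basic example of a Gaussian source that is neither stationary nor bandlimited. Its distortion-rate function (DRF) under mean squared error (MSE) was found by Berger \cite{Berger70}, for an encoder that observes the whole path. A digital encoder observes only samples, and these do not determine the path at any finite sampling rate. Kipnis, Goldsmith and Eldar \cite{KGE} therefore studied a system that takes $f_s$ uniform samples per unit time and describes them with $R$ bits per unit time. Their main result \cite[Thm.~7]{KGE} expresses the optimal distortion $D(f_s,R)$ as the interpolation error plus a reverse waterfilling integral over the function
\begin{equation}\label{eq:lambda}
\lambda(\phi)\triangleq\frac{1}{4\sin^2(\pi\phi/2)}-\frac16,\qquad 0<\phi\le1.
\end{equation}

The proof in \cite{KGE} has three stages. The first is a coding theorem. The path is cut into blocks, to which the source coding theorem for abstract alphabets \cite{Berger68} is applied, while a delta modulator conveys the starting points of the blocks on a second bitstream, as in \cite{Berger70}. The second stage solves the Karhunen-Lo\`eve (KL) integral equation of the interpolated process. The third passes to the limit by adapting a theorem on stationary Gaussian sources \cite[Thm.~4.5.4]{Berger71}.

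\subsection{Contributions}
We prove the same theorem, for all $f_s$ and $R$ and in both its operational and its information-theoretic form, from two elementary lemmas.
\begin{itemize}
\item[(1)] Lemma~\ref{lem:code} is a random coding bound for a single vector. Its proof rests on the fact that each of $M$ exchangeable candidates is strictly the best with probability at most $1/M$. One application of it replaces the division into blocks, the abstract coding theorem, the second bitstream and the analysis of the delta modulator.
\item[(2)] Lemma~\ref{lem:KL} obtains the KL expansion without an integral equation. It exhibits the eigenvalues as the values of $\lambda$ at the midpoints of a uniform grid, so the passage to the limit is the convergence of a Riemann sum.
\end{itemize}
No coding theorem and no result on eigenvalue asymptotics is quoted. From information theory we use three textbook inequalities, stated in Section~\ref{sec:facts}. The compress-and-estimate scheme, which is the second subject of \cite{KGE}, is not considered here.

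\subsection{Related Works}
The formula, the eigenvalues and the eigenfunctions are all due to \cite{KGE}, and we know of no other proof of the formula. The separation of estimation from compression in Section~\ref{sec:mmse} is that of Wolf and Ziv \cite{WolfZiv}. Our converse is the standard one for independent Gaussian components \cite[Sec.~10.3]{CT}. The calculation in the Appendix is familiar from the spectral analysis of linear finite elements \cite{StrangFix}.

Treating a nonstationary Gaussian source as a single block goes back to Gray's work on autoregressive processes \cite{Gray70}. Recently, Ta\c{s}\c{c}\i{} and Kostina \cite{TasciKostina} obtained second-order asymptotics for sources with independent components of possibly unbounded variance. Their criterion is the probability of excess distortion, and their finer analysis uses tilted information and Berry--Esseen estimates. A causal version of the present problem is studied by Guo and Kostina \cite{GuoKostina}.

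Lemma~\ref{lem:code} is a variant of Shannon's random coding bound \cite{Shannon59}, \cite[Ch.~9]{Gallager}, \cite{KostinaVerdu}, combined with the classical device of reserving one fixed codeword for the case of failure. Analyzing a random code through the rank of a candidate among independent codewords is the approach of Elkayam and Feder \cite{EF20,EF26}. The Poisson matching lemma of Li and Anantharam \cite{LiAnantharam} is similar in spirit. What we add is the short form of the argument given below, and the observation that it settles the problem of \cite{KGE} directly.

\medskip
Section~\ref{sec:problem} defines the problem, and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:main} presents the two lemmas and proves the theorem. Section~\ref{sec:conclusion} concludes.

\section{Problem Formulation}\label{sec:problem}

Let $W=\{W_t,\,t\ge0\}$ be a Wiener process with $\E[W_tW_s]=\sigma^2\min\{t,s\}$, and fix $f_s>0$ and $R>0$. For a horizon $T\ge1/f_s$, put
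\[
N\triangleq\lfloor Tf_s\rfloor,\qquad
\bar W^N\triangleq(W_{1/f_s},\ldots,W_{N/f_s}),\qquad
\|u\|^2\triangleq\int_0^Tu(t)^2\,dt.
\]
A code consists of an encoder $f:\mathbb R^N\to\{1,\ldots,2^{\lfloor TR\rfloor}\}$ and a decoder $g$ that assigns an element of $\Ltwo[0,T]$ to each index. The optimal performance theoretically achievable (OPTA) at horizon $T$ is
\[
D_T^{\OPTA}\triangleq\inf_{f,g}\ \frac1T\,\E\big\|W-g(f(\bar W^N))\big\|^2 .
\]
Call a random element $\widehat W$ of $\Ltwo[0,T]$ \emph{admissible} if it is conditionally independent of $W$ given $\bar W^N$, if $I(\bar W^N;\widehat W)$ is at most $TR$ bits, and if $\E\|\widehat W\|^2<\infty$. The last condition only excludes reconstructions with infinite distortion. The information-theoretic counterpart of the OPTA is
\[
D_T\triangleq\inf_{\widehat W\ \mathrm{admissible}}\ \frac1T\,\E\|W-\widehat W\|^2 .
\]
The output of every code is admissible, so
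\begin{equation}\label{eq:order}
D_T\le D_T^{\OPTA}.
\end{equation}
In \cite{KGE}, $D(f_s,R)$ is defined as $\liminf_{T\to\infty}D_T^{\OPTA}$, and the indirect DRF as $\limsup_{T\to\infty}D_T$. We will show that $D_T^{\OPTA}$ and $D_T$ converge to a common limit, and evaluate it.

The process $t\mapsto(\sqrt{f_s}/\sigma)W_{t/f_s}$ is a standard Wiener process sampled at the integers. Passing to it replaces $T$ by $Tf_s$ and $R$ by $R/f_s$, and divides the distortion by $\sigma^2/f_s$. Except in the statement of Theorem~\ref{thm:main}, we therefore assume
\[
\sigma=f_s=1,\qquad N=\lfloor T\rfloor .
\]
From here on, mutual information is measured in nats.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Interpolation Error}\label{sec:mmse}
Let $\mathcal V$ be the $N$-dimensional space of continuous functions on $[0,T]$ that vanish at $0$, are affine on $[n-1,n]$ for $n=1,\ldots,N$, and are constant on $[N,T]$. Let $\tilde W\in\mathcal V$ agree with $W$ at $1,\ldots,N$, and put $B\triangleq W-\tilde W$. Then
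\[
B_{n+\tau}=(W_{n+\tau}-W_n)-\tau(W_{n+1}-W_n),\qquad n=0,\ldots,N-1,\quad 0\le\tau\le1,
\]
has variance $\tau(1-\tau)$, and $B_t=W_t-W_N$ has variance $t-N$ for $t\in[N,T]$. These variables are uncorrelated with all the increments $W_m-W_{m-1}$, $m\le N$. By Gaussianity, $B$ is independent of $\bar W^N$, and hence of the pair $(\bar W^N,\widehat W)$ whenever $\widehat W$ is admissible. Since $B$ has mean zero,
\begin{equation}\label{eq:split}
\E\|W-\widehat W\|^2=\frac N6+\frac{(T-N)^2}{2}+\E\|\tilde W-\widehat W\|^2 .
\end{equation}
Moreover, $\tilde W_t$ is a centered Gaussian variable with variance at most $t$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:energy}
\E\|\tilde W\|^4\le T\int_0^T\E\tilde W_t^4\,dt\le T\int_0^T3t^2\,dt=T^4 .
\end{equation}

\subsection{Reverse Waterfilling}
For $\theta>0$, with $\lambda$ as in \eqref{eq:lambda} and $\ln^+x=\max\{\ln x,0\}$, define
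\[
d(\theta)\triangleq\int_0^1\min\{\theta,\lambda(\phi)\}\,d\phi,\qquad
r(\theta)\triangleq\frac12\int_0^1\ln^+\frac{\lambda(\phi)}{\theta}\,d\phi .
\]
The function $\lambda$ is continuous, strictly decreasing and unbounded, and $1/12\le\lambda(\phi)\le1/(4\phi^2)$. Hence $r$ is finite and continuous, and it decreases strictly from $\infty$ to $0$. The function $d$ is continuous as well. For $k=1,\ldots,N$, put
\[
\lambda_k\triangleq\lambda\Big(\frac{k-1/2}{N}\Big).
\]
As $N\to\infty$, the step function $\phi\mapsto\lambda_{\lceil N\phi\rceil}$ converges pointwise to $\lambda$. It is bounded by $\phi^{-2}$, because $\lambda_k\le N^2/k^2$. By dominated convergence, for every $\theta>0$,
\begin{equation}\label{eq:riemann}
d_N(\theta)\triangleq\frac1N\sum_{k=1}^N\min\{\theta,\lambda_k\}\to d(\theta),\qquad
r_N(\theta)\triangleq\frac1{2N}\sum_{k=1}^N\ln^+\frac{\lambda_k}{\theta}\to r(\theta).
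\end{equation}

\subsection{Standard Inequalities}\label{sec:facts}
Let $X=(X_1,\ldots,X_N)$ have independent components $X_k\sim\mathcal N(0,\lambda_k)$, and let $\widehat X$ be any random vector in $\mathbb R^N$. Besides the data processing inequality, we use the two inequalities
\begin{equation}\label{eq:info}
I(X;\widehat X)\ge\sum_{k=1}^NI(X_k;\widehat X_k)\ge\frac12\sum_{k=1}^N\ln^+\frac{\lambda_k}{\E(X_k-\widehat X_k)^2}.
\end{equation}
They follow from independence and from the maximum entropy property of the normal law, respectively \cite[Sec.~10.3]{CT}.

Next, let $U$ be chi-square with $N$ degrees of freedom. For $|s|\le1/4$ we have $\E e^{s(U-N)}=e^{-Ns}(1-2s)^{-N/2}\le e^{2Ns^2}$. Markov's inequality with $s=\pm\epsilon/4$ gives, for $0<\epsilon<1$,
\begin{equation}\label{eq:chi}
\Prob\{U>N(1+\epsilon)\}\le e^{-N\epsilon^2/8},\qquad
\Prob\{U<N(1-\epsilon)\}\le e^{-N\epsilon^2/8}.
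\end{equation}

\section{The Optimal Tradeoff Among Distortion, Sampling Rate and Bitrate}\label{sec:main}

\subsection{A Random Coding Bound}
The first lemma turns a test channel from $X$ to $Y$ into a codebook.

\begin{lem}\label{lem:code}
Let $X,Y$ be random vectors in $\mathbb R^N$ whose joint law has density $L$ with respect to the product of their marginals. Let $\rho\ge0$ be a measurable distortion measure with $\E\rho(X,0)^2<\infty$. For every integer $M\ge1$ and every $\gamma>0$, there is a set $\mathcal C\subset\mathbb R^N$ of at most $M$ points such that
\[
\E\min_{c\in\mathcal C}\rho(X,c)\le\E\rho(X,Y)+\sqrt{\E\rho(X,0)^2}\ \sqrt{\Prob\{L(X,Y)>\gamma\}+\gamma/M}.
\]
\end{lem}

\begin{IEEEproof}
Draw $Y_1,\ldots,Y_{M-1}$ from the law of $Y$, independently of each other and of $(X,Y)$, and let $\mathcal C=\{0,Y_1,\ldots,Y_{M-1}\}$. Let $A$ be the event that $\rho(X,Y)<\rho(X,Y_j)$ for all $j$. Outside $A$ some codeword is at least as good as $Y$, and on $A$ we may use the codeword $0$. Thus
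\begin{equation}\label{eq:pointwise}
\min_{c\in\mathcal C}\rho(X,c)\le\rho(X,Y)+\rho(X,0)\mathbf 1_A .
\end{equation}
Let $\Prob_0$ be the law under which $X,Y,Y_1,\ldots,Y_{M-1}$ keep their marginals but are all independent. Under $\Prob_0$, the $M$ candidates $Y,Y_1,\ldots,Y_{M-1}$ are exchangeable given $X$, and at most one of them is strictly the best. Hence $\Prob_0(A)\le1/M$. Since $d\Prob=L(X,Y)\,d\Prob_0$,
\[
\Prob(A)\le\Prob\{L>\gamma\}+\gamma\,\Prob_0(A)\le\Prob\{L>\gamma\}+\gamma/M .
\]
Taking expectations in \eqref{eq:pointwise} and applying the Cauchy--Schwarz inequality proves the bound on average over $\mathcal C$. As $\mathcal C$ is independent of $X$, the bound holds for some realization of $\mathcal C$.
\end{IEEEproof}

\subsection{The KL Expansion of $\tilde W$}
Write $\langle u,v\rangle\triangleq\int_0^Nu(t)v(t)\,dt$. This is an inner product on $\mathcal V$.

\begin{lem}\label{lem:KL}
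There is an orthonormal basis $e_1,\ldots,e_N$ of $(\mathcal V,\langle\cdot,\cdot\rangle)$ such that the coefficients $X_k\triangleq\langle\tilde W,e_k\rangle$ are independent, with $X_k\sim\mathcal N(0,\lambda_k)$. Moreover, $\sum_ke_k(N)^2\le4$.
\end{lem}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The vector $X=(X_1,\ldots,X_N)$ is a linear function of the samples, so the encoder can compute it. The last assertion of the lemma is needed only when $T$ is not an integer.

\subsection{The Main Theorem}

\begin{thm}[{\cite[Thms.~4 and~7]{KGE}}]\label{thm:main}
Let $\sigma,f_s,R>0$, and let $\theta$ be the unique positive solution of
\[
R=\frac{f_s}{2}\int_0^1\log_2^+\left[\frac1\theta\left(\frac1{4\sin^2(\pi\phi/2)}-\frac16\right)\right]d\phi .
\]
Then
\[
D(f_s,R)=\lim_{T\to\infty}D_T^{\OPTA}=\lim_{T\to\infty}D_T
=\frac{\sigma^2}{6f_s}+\frac{\sigma^2}{f_s}\int_0^1\min\left\{\theta,\frac1{4\sin^2(\pi\phi/2)}-\frac16\right\}d\phi .
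\]
\end{thm}

\begin{IEEEproof}
Under our normalization $r(\theta)=R\ln2$, and the claimed limit is $1/6+d(\theta)$. By \eqref{eq:order}, it suffices to bound $D_T$ from below and $D_T^{\OPTA}$ from above.

\emph{Converse.} Let $\widehat W$ be admissible, and put $\widehat X_k=\langle\widehat W,e_k\rangle$ and $\delta_k=\E(X_k-\widehat X_k)^2$. Bessel's inequality on $[0,N]$ gives $\E\|\tilde W-\widehat W\|^2\ge\sum_k\delta_k$. By data processing and \eqref{eq:info},
\[
Tr(\theta)\ge I(\bar W^N;\widehat W)\ge I(X;\widehat X)\ge\frac12\sum_k\ln^+\frac{\lambda_k}{\delta_k}.
\]
On $(0,\infty)$, the function $\delta\mapsto\delta+\theta\ln^+(\lambda_k/\delta)$ is smallest at $\delta=\min\{\theta,\lambda_k\}$. Therefore
\[
\sum_k\delta_k+2\theta Tr(\theta)\ge\sum_k\Big(\delta_k+\theta\ln^+\frac{\lambda_k}{\delta_k}\Big)\ge Nd_N(\theta)+2\theta Nr_N(\theta).
\]
Together with \eqref{eq:split}, this yields
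\[
D_T\ge\frac NT\Big(\frac16+d_N(\theta)+2\theta r_N(\theta)\Big)-2\theta r(\theta).
\]
By \eqref{eq:riemann}, the right side tends to $1/6+d(\theta)$.

\emph{Achievability.} Fix $\eta>\theta$, and then $\epsilon\in(0,1)$ with $r(\eta)+2\epsilon<r(\theta)$. Put $v_k=\min\{\eta,\lambda_k\}$. Realize the law of $X$ as that of $Y+Z$, where all the components
\[
Y_k\sim\mathcal N(0,\lambda_k-v_k),\qquad Z_k\sim\mathcal N(0,v_k)
\]
are independent, with $Y_k=0$ when $v_k=\lambda_k$. We apply Lemma~\ref{lem:code} with
\[
\rho(x,y)=\Big\|\sum_k(x_k-y_k)e_k\Big\|^2,\qquad M=2^{\lfloor TR\rfloor},\qquad\gamma=e^{N(r_N(\eta)+\epsilon)}.
\]
By \eqref{eq:energy}, $\E\rho(X,0)^2\le T^4$. Since $\|e_k\|^2=1+(T-N)e_k(N)^2$, Lemma~\ref{lem:KL} gives
\[
\E\rho(X,Y)=\sum_kv_k\|e_k\|^2\le Nd_N(\eta)+4\eta .
\]
The density $L(x,y)$ is the ratio of the density of $Z$ at $x-y$ to the density of $X$ at $x$. Thus
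\[
\ln L(X,Y)=Nr_N(\eta)+\frac12\sum_k\frac{X_k^2}{\lambda_k}-\frac12\sum_k\frac{Z_k^2}{v_k}.
\]
Each of the two sums is chi-square with $N$ degrees of freedom. If $L>\gamma$, then the first exceeds $N(1+\epsilon)$ or the second is below $N(1-\epsilon)$. By \eqref{eq:chi} and the union bound, $\Prob\{L>\gamma\}\le2e^{-N\epsilon^2/8}$. Also $M\ge e^{Nr(\theta)}/2$, so \eqref{eq:riemann} and the choice of $\epsilon$ give $\gamma/M\le e^{-N\epsilon}\le e^{-N\epsilon^2/8}$ for all large $T$.

Let $\mathcal C$ be the set provided by Lemma~\ref{lem:code}. The encoder sends the index of a word $c\in\mathcal C$ that minimizes $\rho(X,c)$, and the decoder outputs $\widehat W=\sum_kc_ke_k$. Then $\|\tilde W-\widehat W\|^2=\min_{c\in\mathcal C}\rho(X,c)$. By \eqref{eq:split} and Lemma~\ref{lem:code}, for all large $T$,
\[
T\,D_T^{\OPTA}\le\frac N6+\frac12+Nd_N(\eta)+4\eta+\sqrt3\,T^2e^{-N\epsilon^2/16}.
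\]
Hence $\limsup_{T\to\infty}D_T^{\OPTA}\le1/6+d(\eta)$. Letting $\eta\downarrow\theta$ completes the proof.
\end{IEEEproof}

\section{Conclusions}\label{sec:conclusion}
The formula of \cite{KGE} follows from one application of a random coding bound to the KL coefficients of the interpolated path. The information density of the test channel is a constant plus half the difference of two chi-square variables, however large the eigenvalues are. The growing variance of the Wiener process therefore only contributes a polynomial factor in front of an exponentially small term. The argument uses a separate code for each horizon, which is what the definition of $D(f_s,R)$ asks for. Berger's second bitstream remains useful for the different task of describing an unending path block by block.

\appendix[Proof of Lemma~\ref{lem:KL}]
For $u,v\in\mathcal V$, write $u_n=u(n)$ and $v_n=v(n)$, and define
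\[
[u,v]\triangleq\sum_{n=1}^{N-1}u_nv_n+\frac12u_Nv_N,\qquad
Q(u,v)\triangleq\sum_{n=1}^N(u_n-u_{n-1})(v_n-v_{n-1}).
\]
Since $u$ and $v$ are affine on $[n-1,n]$, the error of the trapezoidal rule there is explicit:
\[
\int_{n-1}^nuv=\frac{u_{n-1}v_{n-1}+u_nv_n}{2}-\frac{(u_n-u_{n-1})(v_n-v_{n-1})}{6}.
\]
Summing over $n$ gives
\begin{equation}\label{eq:trap}
\langle u,v\rangle=[u,v]-\tfrac16Q(u,v).
\end{equation}

Fix $k\in\{1,\ldots,N\}$, let $\omega=\pi(k-1/2)/N$, and let $s\in\mathcal V$ have the values $s_n=\sin(n\omega)$. We have $2s_n-s_{n-1}-s_{n+1}=4\sin^2(\omega/2)s_n$ for $1\le n<N$. Since $\cos(N\omega)=0$, we also have $s_N=\pm1$ and $s_N-s_{N-1}=2\sin^2(\omega/2)s_N$. Summation by parts gives, for every $u\in\mathcal V$,
\[
Q(u,s)=\sum_{n=1}^{N-1}u_n(2s_n-s_{n-1}-s_{n+1})+u_N(s_N-s_{N-1})=4\sin^2(\omega/2)\,[u,s].
\]
Put $e_k=s/\sqrt{\langle s,s\rangle}$. By \eqref{eq:trap} and the definition of $\lambda_k$,
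\begin{equation}\label{eq:eigen}
\langle u,e_k\rangle=\lambda_k\,Q(u,e_k),\qquad u\in\mathcal V .
\end{equation}
Both forms are symmetric, so $(\lambda_j-\lambda_k)Q(e_j,e_k)=0$. The $\lambda_k$ are distinct, and it follows that $\langle e_j,e_k\rangle=0$ for $j\ne k$. Thus $e_1,\ldots,e_N$ is an orthonormal basis of $\mathcal V$.

The increments of $\tilde W$ between consecutive integers are independent standard normal variables. Hence the variables $Q(\tilde W,u)$, $u\in\mathcal V$, are centered and jointly Gaussian, with $\E[Q(\tilde W,u)Q(\tilde W,v)]=Q(u,v)$. By \eqref{eq:eigen}, $X_k=\lambda_kQ(\tilde W,e_k)$, and so
\[
\E[X_jX_k]=\lambda_j\lambda_kQ(e_j,e_k)=\lambda_j\langle e_j,e_k\rangle .
\]
This proves the first assertion.

Finally, let $\kappa=\sum_ke_k(N)^2$ and $u=\sum_ke_k(N)e_k$. Then $u_N=\langle u,u\rangle=\kappa$, and
\[
\kappa\ge\int_{N-1}^Nu^2=\frac{u_{N-1}^2+u_{N-1}\kappa+\kappa^2}{3}\ge\frac{\kappa^2}{4}.
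\]
Therefore $\kappa\le4$. \hfill\IEEEQED

\end{document}
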